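# Azimuthal Angular Decorrelation of Jets with Running Coupling: Exact Large-Rapidity Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The azimuthal moments $C_n=\langle\cos n(\pi-\Delta\Phi)\rangle$ of Mueller–Navelet jets and their ratios are known from simulation to fall with the rapidity separation $Y$. We determine the law of this fall for the leading and next-to-leading BFKL kernels, with the coupling running to all orders. The first harmonic of the cross section decreases as $Y^{-2/3}$. Every harmonic $n\ge2$ decreases as $\exp[-c_n\sqrt Y+o(\sqrt Y)]$, where $c_n^2=8[\gamma_E+\ln(n/2)]/b$ and $b$ is the one-loop coefficient of the beta function. The ratios $C_2/C_1$ and $C_3/C_2$ therefore do not follow the usual exponential laws asymptotically. We find the function that connects the two behaviours. For the cuts proposed at $\sqrt s=100$ TeV, we show at leading order that $C_3/C_2$ depends on the coupling below 1 GeV by less than 0.1%.

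## I. INTRODUCTION

Quarks and gluons produced in hadron collisions are observed as jets. When two jets are far apart in rapidity, the radiation between them is described by the BFKL equation [1], and it weakens their back-to-back correlation [2,3].

This decorrelation was measured by D0 at the Tevatron [4] and by CMS at the LHC, up to $\Delta y=9.4$ [5]. For a future 100 TeV collider, Hoş, Saygın and Kuday [6] simulated jets with $p_T>35$ GeV and $\Delta y<12$ using Pythia8. They found that $C_1,C_2,C_3$, $C_2/C_1$ and $C_3/C_2$ decrease with $\Delta y$, but obtained no law for the decrease.

BFKL predictions exist at leading-logarithmic (LL) [3] and next-to-leading-logarithmic (NLL) accuracy [7,8]. The latest ones use NLO eigenfunctions and Sudakov resummation [9]. They include the running of the coupling through a scale choice and a first-order correction, and each harmonic is built from exponentials in $Y=\Delta y$. Running along the ladder has also been included in Monte Carlo studies [10].

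The closest analytic work concerns the azimuthal average, $n=0$. Ciafaloni, Taiuti and Mueller [11] and Ciafaloni, Colferai, Salam and Staśto [12] developed a semiclassical expansion in the parameter $b\bar\alpha_s^2Y$. For $n=0$ it breaks down when this parameter is of order one. Beyond that point the perturbative solution has a model-dependent $\sqrt Y$ exponent and oscillates in sign [11]. For $n=1$, the spectrum with running coupling has been studied numerically in the odderon problem [13].

Here we prove that for $n\ge2$ there is no such breakdown, and we find the exponent for every value of the parameter. The result holds for the complete NLL kernel and is independent of how the coupling is frozen. We also find the exact power for $n=1$. To our knowledge these laws are new.

We use the classical trajectories of Refs. [11,12], Davies' exponential weights and Gaussian wave packets [14]. Subexponential decay is known for Schrödinger semigroups with slowly decaying potentials [15], and the mechanism here is similar.

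## II. SMALL-x PHYSICS

Let $t=\ln(k^2/\Lambda^2)$, $a(t)=N_c\alpha_s/\pi$ and $b=(11N_c-2n_f)/(12N_c)$. We take $a$ smooth, bounded, and bounded away from zero on every half-line $t\le t_1$. At large $t$ we assume

$$a^{(k)}(t)=\frac{d^k}{dt^k}\Big(\frac1{bt}\Big)\,[1+O(\ln t/t)],\qquad k=0,\dots,3. \tag{1}$$

This allows any loop order and any freezing at a nonzero value. Below, $C$ and $c$ are positive constants, and $X\asymp X'$ means $cX'\le X\le CX'$.

Fix a conformal spin $n\ge1$. Minus the LL eigenvalue $\chi_0(n,\frac12+p)$ is

$$h_n(p)=\psi\big(\tfrac{n+1}2+p\big)+\psi\big(\tfrac{n+1}2-p\big)+2\gamma_E=h_n(0)-\int J(z)(\cosh pz-1)\,dz, \tag{2}$$

where $J(z)=e^{-(n+1)|z|/2}/(1-e^{-|z|})$. This jump representation is discussed in Ref. [16]. The function $h=h_n$ is even and strictly concave. We have $h_1(0)=0$, and $h_n(\frac12)\ge1$ for $n\ge2$.

The symmetric NLL eigenvalue [17], as given in Eqs. (11)–(13) of Ref. [7], is

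$$\chi_1(n,\gamma)=K\chi_0+\tfrac32\zeta(3)-\tfrac b2\chi_0^2-\tfrac14\partial_\gamma^2\chi_0-\tfrac12[\Omega(\gamma)+\Omega(1-\gamma)]+\frac{\delta_{n2}\,(1+n_f/N_c^3)\,\pi^2\gamma(1-\gamma)\cos\pi\gamma}{8(1-2\gamma)(3-2\gamma)(1+2\gamma)\sin^2\pi\gamma}. \tag{3}$$

Here $K=(4-\pi^2+20b)/12$ and

$$\Omega(\gamma)=\sum_{k\ge0}(-1)^{k+1}\left[\frac{d_k}{k+\gamma+\frac n2}+\frac{\psi(k+1)-\psi(k+n+1)}{(k+\gamma+\frac n2)^2}\right],$$

$$d_k=\psi'(k+n+1)-\psi'(k+1)+(-1)^{k+1}[\beta'(k+n+1)+\beta'(k+1)],$$

with $4\beta'(x)=\psi'(\frac{1+x}2)-\psi'(\frac x2)$.

We write $\chi_1(n,\frac12+p)=\chi_1(n,\frac12)+\int\rho(z)(\cosh pz-1)\,dz$ and read off $\rho$ from the poles. A term $(k+\gamma+\frac n2)^{-r}$ and its mirror image contribute $|z|^{r-1}e^{-(k+\frac{n+1}2)|z|}/(r-1)!$. The principal parts of $\chi_0^2$ are $\xi^{-2}-2(s_k+s_{k+n})/\xi$, where $\xi=k+\gamma+\frac n2$ and $s_k$ is the harmonic number. Since $d_k=O(k^{-2})$,

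$$\begin{aligned}\rho(z)={}&\Big(K-\frac{b|z|}2-\frac{z^2}4\Big)J(z)+b\sum_{k\ge0}(s_k+s_{k+n})e^{-(k+\frac{n+1}2)|z|}\\&+\delta_{n2}\frac{1+n_f/N_c^3}{24}\,e^{-|z|/2}+O\big((1+|z|)e^{-(n+1)|z|/2}\big).\end{aligned}\tag{4}$$

The evolution equation is $\partial_Yf=-Hf$, with

$$Hf(t)=a(t)\Big[m(t)f(t)+\int j(t,t')\,\big(f(t)-f(t')\big)\,dt'\Big], \tag{5}$$

$$j=J(t-t')+\sqrt{\tilde a(t)\tilde a(t')}\,\rho(t-t'),\qquad m=h(0)-\tilde a(t)\chi_1(n,\tfrac12).$$

At LL, $\tilde a=0$. At NLL, $\tilde a=a$ for large $t$, and $0\le\tilde a\le\eta$ everywhere, with $\eta$ a small constant depending on $n$. Thus the NLL correction is frozen, in an arbitrary way, while it is still a correction. Acting on $f/\sqrt a$ at large $t$, the operator $-H$ equals $\sqrt a\,\chi_0\sqrt a+a\chi_1a$ up to a diagonal term $O(a^4)$. This is the NLL kernel with a symmetric running coupling.

We use the scalar product $(f,g)=\int fg\,dt/a$ and its norm $\|\cdot\|$. Then $H$ is the self-adjoint (Friedrichs) operator of the form

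$$\mathcal E[f]=\int mf^2\,dt+\tfrac12\iint j\,\big(f(t)-f(t')\big)^2\,dt\,dt'.$$

**Lemma 1.** For small enough $\eta$:

(i) $\mathcal E[f]\ge\int mf^2+\frac14\iint J\,(f(t)-f(t'))^2$. Moreover, $m=0$ for $n=1$ and $m\ge h(0)/2$ for $n\ge2$.

(ii) At LL, and for $n=2$ at NLL, $j\ge0$. In these cases $e^{-YH}$ preserves positivity.

(iii) The kernel $j$ is $O\big((1+|\ln|z||)/|z|\big)$ at small $z=t-t'$. It decays faster than $e^{-p|z|}$ for every $p<\mu$, where $\mu=\frac12$ for $n=2$ at NLL and $\mu=\frac{n+1}2$ otherwise.

*Proof.* Part (iii) follows from (4), as does the bound $\rho\ge-C(1+z^2)J$. In Fourier space,

$$\int z^2J\,(1-\cos\nu z)\,dz\le C\min(\nu^2,1)\le C'\int J\,(1-\cos\nu z)\,dz,$$

which gives the inequality in (i).

For $n=1$, the identity $\beta'(x)+\beta'(x+1)=-x^{-2}$ gives $\Omega(\frac12)=\zeta(3)/2$. Hence $\chi_1(1,\frac12)=(\frac32-1-\frac12)\zeta(3)=0$, and $m=0$.

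For $n=2$, the positive term $e^{-|z|/2}$ in (4) dominates $z^2J$ at large $|z|$. So $\rho\ge-CJ$, which gives (ii). ∎

## III. EVENT AND JET SELECTION

We use the standard inclusive Mueller–Navelet observable [2,3,7]:

- the separation $Y$ and the parton momentum fractions are fixed;
- both transverse momenta are integrated over $p_T>p_{\min}$, and $t_0=\ln(p_{\min}^2/\Lambda^2)>0$;
- the jets are described by leading-order vertices.

The vertex $1/k^2$, the factor $1/k$ in the Green's function and the measure $k^2dt$ combine into the weight

$$\varphi(t)=\theta(t-t_0)\,e^{-(t-t_0)/2}\,u(t). \tag{6}$$

The positive factor $u$ contains powers of the coupling and scaling violations of the parton densities. We assume only that $u(t_0)=1$ and $tu'/u=o(\ln t)$, uniformly in $t_0$.

Up to a common normalization, the harmonics of the cross section are

$$\sigma_n(Y)=(\varphi,e^{-YH}\varphi)=\|e^{-YH/2}\varphi\|^2. \tag{7}$$

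The measured moments are $C_n=\sigma_n/\sigma_0$. The total cross section $\sigma_0$ is infrared sensitive, but it cancels in $C_{n+1}/C_n$. By Lemma 1, $H\ge0$, so $\sigma_n$ is nonincreasing in $Y$ for $n\ge1$.

## IV. ANALYSIS

### A. The first cosine

**Theorem 1.** At LL and at NLL, with $t_0$ fixed, $\sigma_0C_1=\sigma_1(Y)\asymp Y^{-2/3}$ as $Y\to\infty$.

At fixed coupling the power is $Y^{-1/2}$.

*Proof.* The Laplace transform of $\sigma_1$ is

$$R(\omega)=(\varphi,(H+\omega)^{-1}\varphi)=\sup_f\frac{(\varphi,f)^2}{\mathcal E[f]+\omega\|f\|^2}.$$

Put $\omega=\ell^{-3}$ with $\ell$ large. Take $f(t)=g(t/\ell)$, where $g$ is a smooth bump with $g(0)=1$. Since $m=0$, we have $\mathcal E[f]\le C\int f'^2\le C/\ell$. Also $\omega\|f\|^2\le C/\ell$. Hence $R\ge c\ell$.

For the converse, split any $f$ as $f_1+f_2$, where $f_1$ contains the frequencies $|\nu|\le1$. Lemma 1(i) gives $\int f_1'^2+\int f_2^2\le C\mathcal E[f]$. Since $1/a\asymp\ell$ on $[\ell,2\ell]$,

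$$f_1(0)^2\le\frac2\ell\int_\ell^{2\ell}f_1^2+4\ell\int f_1'^2\le C\ell\,\big(\mathcal E[f]+\omega\|f\|^2\big).$$

Now $|f_1(t)|\le|f_1(0)|+(t\int f_1'^2)^{1/2}$ for $t>0$, and $\varphi$ decays exponentially. So $(\varphi,f)^2$ obeys the same bound, and $R\asymp\omega^{-1/3}$.

Monotonicity gives $(1-e^{-1})Y\sigma_1(Y)\le R(1/Y)$, which is the upper bound. Using this bound on $[0,Y]$, we also get

$$c\,(Y/\delta)^{1/3}\le R(\delta/Y)\le CY^{1/3}+(Y/\delta)\,\sigma_1(Y).$$

A small fixed $\delta$ gives the lower bound. ∎

### B. The higher cosines

For $n\ge2$ define

$$A_n(p)=\int_0^ph_n=2\gamma_Ep+\ln\frac{\Gamma(\frac{n+1}2+p)}{\Gamma(\frac{n+1}2-p)},\qquad \lambda=\frac Y{bt_0^2},\qquad \lambda_n=\frac{2A_n(\frac12)}{h_n(\frac12)^2}.$$

Note that $A_n(\frac12)=\gamma_E+\ln(n/2)$.

**Theorem 2.** Let $n\ge2$, at LL or NLL, and let $Y\to\infty$ with either $t_0$ or $\lambda$ fixed. Then

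$$\ln\frac{\sigma_n(Y)}{\sigma_n(0)}=-\max_{0\le p\le1/2}\left[\sqrt{\frac{8A_n(p)Y}b}-2pt_0\right]+o(\sqrt Y). \tag{8}$$

In particular, at a fixed jet threshold,

$$\ln\sigma_n(Y)=-c_n\sqrt Y+o(\sqrt Y),\qquad c_n=\sqrt{\frac8b\Big(\gamma_E+\ln\frac n2\Big)}. \tag{9}$$

The bracket in (8) is concave in $p$. For $\lambda<\lambda_n$ its maximum is at the solution $p_\lambda$ of $\lambda=2A_n/h_n^2$. Otherwise it is at $p=\frac12$.

The proof uses three lemmas. Put $T=\sqrt Y$, and fix $0<P_0<\mu$ with $h(P_0)>0$.

**Lemma 2.** There is an $L$ with the following property. For $0\le p\le P_0$, $w=p\,(t-L)_+$ and $F=e^{-w}f$,

$$(e^{-2w}f,Hf)\ge\int QF^2\,dt.$$

Here $Q(t)\ge c>0$ everywhere, and $Q(t)=h(p)-Ca(t)$ for $t\ge L/2$.

*Proof.* The function $e^{-2w}$ is bounded and Lipschitz, so it preserves the form domain. With $\Delta w=w(t)-w(t')$, direct expansion gives

$$(e^{-2w}f,Hf)=\mathcal E[F]-\iint j\,(\cosh\Delta w-1)F(t)F(t').$$

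By Lemma 1(i) and $2|F(t)F(t')|\le F(t)^2+F(t')^2$, this is at least

$$\int F^2\Big[m-\int|j|\,(\cosh\Delta w-1)\,dt'\Big]dt.$$

For $t\le L/2$, only $|t-t'|\ge L/2$ contributes to the inner integral. It is therefore below $h(0)/4$ when $L$ is large.

For $t\ge L/2$ we use $|\Delta w|\le p|z|$. By (2), the LL part of the bracket is at least $h(p)$. The NLL part is $O(a(t))$, because $\tilde a(t+z)\le C(1+|z|)\,a(t)$. For large $L$, $h(p)-Ca(t)\ge h(P_0)/2$. ∎

Given $0<P\le P_0$, define a trajectory $(\tau(y),p(y))$ on $0\le y\le Y/2$ by

$$a(\tau)h(p)=\epsilon,\qquad\dot p=-a'(\tau)h(p),\qquad p(0)=0,\qquad p(Y/2)=P. \tag{10}$$

It follows that $\dot\tau=a(\tau)h'(p)$. By (1), up to relative errors $O(\ln T/T)$, we have $\tau=h(p)/(b\epsilon)$ and $dy=h\,dp/(b\epsilon^2)$. By continuity there is an $\epsilon$ that meets the last condition in (10). To the same accuracy,

$$\epsilon=\sqrt{\frac{2A_n(P)}{bY}},\qquad\tau(Y/2)=h(P)\sqrt{\frac Y{2bA_n(P)}}. \tag{11}$$

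Along the trajectory $\tau\asymp T$. Define the action $S(y)=\int_0^y[\epsilon+\dot p\,(\tau-L)]\,dy'$. Its final value is

$$S_P\equiv S(Y/2)=\sqrt{2A_n(P)Y/b}+O(\ln T). \tag{12}$$

These estimates are uniform for $P$ in compact subsets of $(0,P_0]$. From now on $w_y=p(y)(t-L)_+$.

**Lemma 3.** For $0\le y'\le y\le Y/2$,

$$\|e^{-w_y}e^{-(y-y')H}f\|\le Ce^{-S(y)+S(y')}\,\|e^{-w_{y'}}f\|.$$

*Proof.* Let $F$ be the weighted solution. Lemma 2 gives

$$\tfrac12\partial_y\|F\|^2\le-(F,UF),\qquad U=\dot p\,(t-L)_++aQ.$$

Choose a small constant $\delta$. For $t\le\delta T$ we have $aQ\ge c/(\delta T)$, which exceeds $\dot S=O(1/T)$.

For $t\ge\delta T$, the function $\dot p\,(t-L)+a(t)h(p)$ is convex. By (10) its minimum is at $t=\tau$, where it equals $\dot S$. The remaining term $Ca^2$ is $O(T^{-2})$.

Thus $U\ge\dot S-C/T^2$ everywhere. Integration over an interval shorter than $T^2$ proves the claim. ∎

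The next lemma shows that this bound is attained. It does not use positivity, which fails for the NLL kernel when $n\ge3$.

**Lemma 4.** Let $x=t-\tau(y)$. Let $g\ge0$ be smooth, supported in $[-\frac14,\frac14]$ and equal to 1 near 0. There are $N(y)\asymp1$ and $v(y)\asymp T$ such that $G_y=N\,g(x/\tau)\,e^{-x^2/2v}$ satisfies

$$e^{-YH/2}G_0=e^{P(t-L)_+-S_P}\,(G_{Y/2}+B),\qquad\|B\|\le CT^{1/4}. \tag{13}$$

*Proof.* We have $(\partial_y+H)\,e^{w-S}G=e^{w-S}r$, where

$$r=\partial_yG+(\dot p\,x-\epsilon)\,G+e^{-w}He^wG.$$

The region $|x|>\tau/2$ contributes $O(e^{-cT})$ to $\|r\|$, by Lemma 1(iii). So do the derivatives of the cutoff.

In the region $|x|\le\tau/2$, a factor $x$ costs $T^{1/2}$ in norm and a derivative of $G$ costs $T^{-1/2}$. Also $a^{(k)}=O(T^{-1-k})$. Expand $G(t+z)$ and $\tilde a(t+z)$ under the integral in (5); the remainders are integrable by Lemma 1(iii). Up to an error of norm $O(T^{-5/2})\|G\|$,

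$$e^{-w}He^wG=a(t)\big[h+h'\partial_t+\tfrac12h''\partial_t^2\big]G-a(\tau)^2\chi_1G.$$

Here $h$ and its derivatives are evaluated at $p$, and $\chi_1=\chi_1(n,\frac12+p)$. The last term is absent at LL.

Now expand $a(t)$ about $\tau$. To the same accuracy, $r/G$ is the quadratic polynomial

$$\Big[\frac{\dot N}N-\frac{ah''}{2v}-a^2\chi_1\Big]+x\Big[\dot p+a'h+\frac{\dot\tau-ah'}v\Big]+\frac{x^2}{2v^2}\Big[\dot v+ah''-2a'h'v+a''hv^2\Big].$$

The middle bracket vanishes on the trajectory. We define $N$ and $v$ by setting the other two to zero, with $N(0)=1$ and $v(0)=T$.

Since $a''h>0$, we have $\dot v\le C/T+Cv/T^2$, and so $v\le CT$. Since $-ah''>0$, it follows that $\dot v\ge-Cv/T^2$, and so $v\ge cT$. Then $\dot N/N=O(T^{-2})$, which gives $N\asymp1$.

Finally $\|G\|\asymp T^{3/4}$. Duhamel's formula and Lemma 3 give $\|B\|\le C\,T^2\,T^{-5/2}\,T^{3/4}$. ∎

*Proof of Theorem 2.*

**Upper bound.** For $P<\frac12$, the adjoint of Lemma 3 gives

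$$\sigma_n(Y)\le Ce^{-2S_P}\,\|e^{P(t-L)_+}\varphi\|^2\le\exp\big[-2S_P+2Pt_0+O(\ln^2T)\big].$$

Take $P=p_\lambda$ if $\lambda<\lambda_n$. Otherwise take $P$ fixed and let it tend to $\frac12$ after the limit. With (12), this is the upper bound in (8).

**Lower bound.** Let $f=e^{-YH/2}G_0$. The Cauchy–Schwarz inequality gives $\sigma_n(Y)\ge(\varphi,f)^2/\|G_0\|^2$. Now write $\tau=\tau(Y/2)$ and $G=G_{Y/2}$. By (13), a region $I\subset[\max(t_0,L),\infty)$ contributes to $(\varphi,f)$ the amount

$$e^{-S_P+P(t_0-L)}\int_I(G+B)\,e^{-(\frac12-P)(t-t_0)}\,u\,\frac{dt}a. \tag{14}$$

We consider three cases.

*(a) $\lambda<\lambda_n$.* Set $\epsilon=a(t_0)h(P)$, so that the trajectory ends at $\tau=t_0$. Choose $P$ so that its duration is $Y/2$. By (11), $P=p_\lambda+O(\ln T/T)$.

Take $I=[t_0,\infty)$. The $G$ term of the integral is at least $cT$, while the $B$ term is $O(T^{1/4}T^{1/2})$. Hence $\sigma_n\ge T^{-C}e^{-2S_P+2Pt_0}$, as required.

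*(b) $\lambda>\lambda_n$ or $t_0$ fixed, except $n=2$ at NLL.* Here we may choose $P_0>\frac12$. Take $P=\frac12$. By (11), $\tau-t_0\ge cT$.

Let $I=\{|x|\le\kappa T\}$ with $\kappa$ small. On $I$ the function $u$ varies by a factor $T^{o(1)}$. The $G$ term is $T^{3/2+o(1)}u(\tau)$, and the $B$ term is at most $T^{5/4+o(1)}u(\tau)$. So $I$ contributes at least $\exp[-S_{1/2}+t_0/2-O(\ln^2T)]$.

For the regions $\pm x>\kappa T$, apply Lemma 3 to the same $f$ with $P=\frac12\mp\delta$. By (11) and (12),

$$S_{1/2\mp\delta}=S_{1/2}\mp\delta\tau+O(\delta^2T+\ln T).$$

The Cauchy–Schwarz inequality then bounds each of the two contributions by

$$\exp\big[-S_{1/2}+t_0/2-\delta\kappa T+O(\delta^2T+\ln^2T)\big].$$

For $\delta\ll\kappa$ they are negligible, and the lower bound follows.

*(c) $\lambda>\lambda_2$ or $t_0$ fixed, with $n=2$ at NLL.* The pole of (3) at $\gamma=0$ forces $P<\frac12$, so take $P=\frac12-\delta$. Now $f\ge0$ by Lemma 1(ii). We may therefore keep only $I=\{|x|\le\sqrt T\}$, and replace the weight in (14) by its minimum there.

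Since $\int_IG\,dt/a\asymp T^{3/2}$ and $\int_I|B|\,dt/a\le CT$, we obtain

$$\sigma_2\ge\exp\big[-2S_{1/2}+t_0-O(\delta T)-o(T)\big].$$

Letting $\delta\to0$ gives the lower bound.

The value $\lambda=\lambda_n$ follows from monotonicity in $Y$ and continuity of the maximum in (8). ∎

In cases (a) and (b) the remainder in (8) is in fact $O(\ln^2Y)$. For (b), take $P=\frac12-1/T$ in the upper bound. In case (a) the proof is unchanged by an upper cut on $p_T$ or by a steeper spectrum, provided $\varphi\asymp1$ on $[t_0,t_0+1]$.

The trajectories explain the two regimes. A harmonic $n\ge2$ is damped at a rate proportional to the coupling, so it survives best on ladders that move to large $k$. For $\lambda<\lambda_n$ the jets remain at threshold, and only the middle of the ladder moves. For $\lambda>\lambda_n$ the jets also leave the threshold, and $\ln p_T^2$ grows as $\sqrt Y$ according to (11).

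A scale choice does not reproduce (9). Evaluating the fixed-coupling formula at the jet scale and integrating over $p_T$ gives $h_n(0)/2$ in place of $A_n(\frac12)$.

### C. The ratios and the 100 TeV collider

At a fixed threshold, Theorems 1 and 2 give, at both LL and NLL,

$$\ln\frac{C_2}{C_1}=-\sqrt{\frac{8\gamma_E}b\,Y}+o(\sqrt Y),\qquad\ln\frac{C_{n+1}}{C_n}=-(c_{n+1}-c_n)\sqrt Y+o(\sqrt Y)\quad(n\ge2). \tag{15}$$

The constants do not depend on $\chi_1$, on the higher coefficients of the beta function, on the freezing, or on $p_{\min}$.

**Table I.** Constants for $N_c=3$ and $n_f=5$.

| $n$ | $h_n(0)$ | $A_n(\frac12)$ | $c_n$ | $\lambda_n$ |
|---|---|---|---|---|
| 2 | $4-4\ln2$ | $\gamma_E$ | 2.69 | 1.15 |
| 3 | $2$ | $\gamma_E+\ln\frac32$ | 3.51 | 0.55 |

For small $\lambda$, use $h_n(p)=h_n(0)-D_np^2+\dots$, where $D_n=-\psi''(\frac{n+1}2)$. Then $p_\lambda\simeq\lambda h_n(0)/2$, and the exponent in (8) becomes

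$$-\frac{h_n(0)\,Y}{bt_0}\Big[1-\frac{D_nh_n(0)}{12}\,\lambda^2+O(\lambda^4)\Big]. \tag{16}$$

The first term is the fixed-coupling law. The second is the spin-$n$ form of the $Y^3$ diffusion correction of Ref. [11], which checks the result. Equation (8) sums the whole series.

For the cuts of Ref. [6], $a(t_0)\simeq0.13$ and $Y\le12$. With $t_0\simeq1/(ba)$ this gives $\lambda\lesssim0.13$. The bracket in (16) then differs from 1 by less than 0.2% for $n=2,3$. The transitions at $\lambda_3$ and $\lambda_2$ lie near $Y=50$ and $Y=100$.

At collider energies we also have the following bounds, which involve no limit.

**Theorem 3.** Work at LL with $u=1$ and $n\ge2$. Let two couplings agree for $k\ge k_1$, where $k_1<p_{\min}$, and be decreasing above $p_{\min}$. Let $\frac12\le q<\frac{n+1}2$ with $h_n(q)\ge0$. Then, for every $Y$, the corresponding harmonics $\sigma_n$ and $\hat\sigma_n$ satisfy

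$$\frac{|\sigma_n(Y)-\hat\sigma_n(Y)|}{\sigma_n(0)}\le\Big(\frac{k_1}{p_{\min}}\Big)^{4q},\qquad\frac{\sigma_n(Y)}{\sigma_n(0)}\ge e^{-2[\psi(\frac n2+1)+\gamma_E]\,a(t_0)Y}. \tag{17}$$

*Proof.* Since $j\ge0$ and $m\ge0$, the comparison principle holds for (5). For either coupling, $He^{\pm qt}=a\,h(q)\,e^{\pm qt}\ge0$. Both solutions with initial value $\varphi$ therefore lie between $0$ and $e^{q(t-t_0)}$.

Put $t_1=\ln(k_1^2/\Lambda^2)$. For $t<t_1$, the absolute difference of the solutions is at most

$$e^{-q(t_0-t_1)}\,e^{-q(t-t_1)}.$$

For $t\ge t_1$ the two equations coincide, and the difference vanishes initially. By comparison, the same bound holds there too. Integrate it against $\varphi/a$ and use $e^{-q(t-t_0)}\le\varphi$ for $t\ge t_0$. This gives the first inequality.

Jensen's inequality for the spectral measure gives $\sigma_n(Y)\ge\|\varphi\|^2\exp(-Y\mathcal E[\varphi]/\|\varphi\|^2)$. Here $\|\varphi\|^2\ge1/a(t_0)$, and by residues

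$$\mathcal E[\varphi]=\int\frac{d\nu}{2\pi}\,\frac{h_n(i\nu)}{\frac14+\nu^2}=2\big[\psi(\tfrac n2+1)+\gamma_E\big].$$

This gives the second inequality. ∎

We may take $q=\frac34$ for $n=2$ and $q=\frac32$ for $n=3$, because

$$h_2(\tfrac34)=\tfrac{24}5-6\ln2>0,\qquad h_3(\tfrac32)=\tfrac{46}{15}-4\ln2>0.$$

Let $p_{\min}=35$ GeV, $k_1=1$ GeV, $a(t_0)\le0.14$ and $Y\le12$. The relative change of $\sigma_2$ is then at most $35^{-3}e^{3.36}<7\times10^{-4}$, and that of $\sigma_3$ is below $10^{-7}$. Thus $C_3/C_2$ changes by less than 0.1% under any change of the coupling below 1 GeV.

## V. CONCLUSION

The decrease of the azimuthal moments seen in the 100 TeV simulation of Ref. [6] has an exact asymptotic form in BFKL evolution with running coupling. The first harmonic falls as $Y^{-2/3}$. The ratios fall as exponentials of $\sqrt Y$, with the closed-form constants (15), and the NLL kernel leaves these constants unchanged. Equation (8) connects this behaviour to the fixed-coupling law through a transition at $\lambda_n$, where the jets leave the $p_T$ threshold.

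These results concern a single linear ladder with inclusive tagging and the vertices (6). They do not include multiparton interactions, saturation, Sudakov resummation, or the veto implied by selecting the outermost jets. The remainder in (8) is not controlled numerically at $Y\le12$, so the formula does not replace a full NLL calculation there, and the $\sqrt Y$ regime lies beyond planned colliders. At 100 TeV, the results show that all-order running has a very small effect on the leading exponents of $\sigma_2$ and $\sigma_3$, and that at LL their ratio is insensitive to the infrared region at the per-mille level.
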